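\documentclass[journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\E}{\mathsf{E}}
\newcommand{\lmax}{\lambda_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Asymptotic Optimality of Distributed\\ Rate Splitting via the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit Distributed Rate Splitting, the multiple-access scheme of Cao and Yeh in which every user divides itself into $L$ virtual users and the receiver decodes these class by class. Their main theorem states that, on symmetric Gaussian and discrete memoryless channels, the throughputs approach the maximum equal rate point whenever the largest share given to a virtual user tends to zero. We give one short proof for both channels. Per unit of power or of switching probability, a virtual user decoded last in its class does no better than its successor decoded first in the next class. The chain rule and a telescoping sum turn this comparison into a bound on the loss for every finite $L$, with no series expansion, integral, or combinatorial identity. We also give short derivations of the optimal splits, the rates of convergence, and the extensions to asymmetric channels and to users who split differently.
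\end{abstract}

\section{Introduction} \label{sec:intro}

We study $M$ transmitters which share a receiver and must choose their codes without consulting one another. The rates at which they can communicate are well understood~\cite{gal85,ct91}. Successive decoding reaches the corner points of the dominant face with single-user codes, but it favors the users decoded last. Rate splitting~\cite{ru96,gruw01} and generalized time sharing~\cite{rim01} reach the rest of the face. These methods, however, give different roles to different users, and the roles have to be agreed upon beforehand.

Cheng~\cite{che96} showed that on the Gaussian channel such an agreement can be avoided, at a vanishing cost in rate, by using many layers. Cao and Yeh~\cite{cy07} developed this idea into \textit{Distributed Rate Splitting} (DRS) for both the Gaussian and the discrete memoryless multiple-access channel (MAC). Each user divides its power, or its channel uses, among $L$ virtual users in proportions $\lambda_1,\ldots,\lambda_L$. The $k$th virtual users of all the users form class $k$, and the classes are decoded in turn. The main theorem~\cite[Thms.~3 and~7]{cy07} is that on a symmetric channel of either kind, every user's throughput tends to the largest possible common rate as $\max_k\lambda_k\to0$.

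The two channels receive separate proofs in~\cite{cy07}. The Gaussian proof linearizes the logarithm, bounds the remainders, passes from a sum to an integral, and invokes the capacity bound. The discrete proof expands each rate over a binomial distribution and evaluates the limits of the coefficients as beta integrals. Related Gaussian schemes are studied by Niesen \textit{et al.}~\cite{nesw06} and by Pillai \textit{et al.}~\cite{pddi12}, who follow~\cite{nesw06} in passing to an integral. All of these arguments compute the limit and then recognize it as the optimal rate.

In this paper, we show that the limit need not be computed. DRS assigns virtual user $k$ of user $i$ the rate $r_{ik}$ that it supports when decoded first in its class. Let $\bar r_{ik}$ be the rate that it supports when decoded last in its class. By the chain rule, the optimal sum rate lies between $\sum r_{ik}$ and $\sum\bar r_{ik}$. On both channels, for positive shares,
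\begin{equation} \label{eq:idea}
\frac{r_{i1}}{\lambda_1}\le\frac{\bar r_{i1}}{\lambda_1}\le
\frac{r_{i2}}{\lambda_2}\le\frac{\bar r_{i2}}{\lambda_2}\le\cdots\le
\frac{\bar r_{iL}}{\lambda_L},
\end{equation}
and the last term is at most a constant of the channel. The gaps in~\eqref{eq:idea} therefore have bounded total length, so the two sums differ by $O(\max_k\lambda_k)$.

Telescoping a monotone sequence of informations is a known device, used for example in correlation rounding~\cite{mon08,rt12}. The closest results we know concern parallel sampling. Li and Cai~\cite{lc25} bound the error of revealing coordinates in blocks in terms of the largest block. Lavenant and Zanella~\cite{lz25} and Chen, Cong, and Li~\cite{ccl25} simplify this by identifying the error with that of a left Riemann sum for a monotone information curve. Amin, Yin, and Khanna~\cite{ayk26} treat independently assigned blocks in the same way. The loss of discrete DRS is such an error for the posterior law of the inputs, so we do not claim the form of our discrete bound as new. Our contribution is the comparison~\eqref{eq:idea} and the resulting common proof. It needs no exact expression for the loss, and so it applies equally to superposition and to switching.

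Section~\ref{sec:gau} treats the Gaussian MAC and Section~\ref{sec:dmc} the discrete memoryless MAC. The main theorem consists of Theorems~\ref{thm:gau} and~\ref{thm:dmc}, which use only Lemmas~\ref{le:main} and~\ref{le:switch}. These sections also recover the optimal parameters and the rates of convergence found in~\cite{cy07}. For the optimal power split, one application of Jensen's inequality replaces the perturbation, induction, and compactness arguments used there. Section~\ref{sec:var} covers asymmetric channels and unequal numbers of virtual users. The scheme, its variations, the optimal parameters, and the limit points are all due to Cao and Yeh, but none of their results is used in our proofs.

\section{$M$-user Gaussian Multiple-access Channel} \label{sec:gau}

Throughout, $M\ge2$ and logarithms are natural. User $i$ has power $P_i>0$, and the output $Y$ is the sum of the inputs and independent Gaussian noise of variance $N>0$. The capacity region consists of the nonnegative rate tuples with
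\begin{equation} \label{eq:gauregion}
\sum_{i\in B}R_i\le\frac12\log\Big(1+\frac1N\sum_{i\in B}P_i\Big)
\end{equation}
for all $B\subseteq\{1,\ldots,M\}$. Put $Q=\sum_iP_i$ and $A=1+Q/N$. The largest sum rate is $C=\frac12\log A$, and the points of the region attaining it form the \textit{dominant face}. The channel is \textit{symmetric} if all the $P_i$ have a common value $P$. In that case the \textit{maximum equal rate point} gives every user $R^*=C/M$.

A \textit{split} is a probability vector $(\lambda_1,\ldots,\lambda_L)$. We write $t_k=\lambda_1+\cdots+\lambda_k$, with $t_0=0$, and $\lmax=\max_k\lambda_k$. Under DRS, user $i$ transmits $X_i=\sum_kU_{ik}$, where the virtual inputs $U_{ik}\sim\mathcal N(0,\lambda_kP_i)$ are independent. Class $k$ is $V_k=\{U_{1k},\ldots,U_{Mk}\}$, and $V_{<k}$ and $V_{\le k}$ denote the corresponding unions of classes. Let $Z$ be the receiver's observation, which in this section is $Y$. The rate of a virtual user and the throughput of a real user are
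\begin{equation} \label{eq:rates}
r_{ik}=I(U_{ik};Z\mid V_{<k}),\qquad R_i=\sum_{k=1}^Lr_{ik}.
\end{equation}

If $D$ is any set of virtual inputs other than $U_{ik}$, independence gives
\begin{equation} \label{eq:mono}
I(U_{ik};Z\mid D)=I(U_{ik};Z,D).
\end{equation}
This quantity cannot decrease when $D$ is enlarged. We call this fact, valid for any independent inputs, \textit{monotonicity}.

The standard successive decoding theorem~\cite{ru96,gruw01} says that, for any fixed decoding order, single-user codes achieve all rates below~\eqref{eq:mono}, where $D$ is the set of inputs decoded earlier. It holds for both of our channel models. As in~\cite{cy07}, it serves only to interpret the numbers~\eqref{eq:rates} as achievable rates.

After $k$ classes have been subtracted from $Y$, the remaining variance is $a_k=N+(1-t_k)Q$. Hence
\begin{equation} \label{eq:gaurate}
r_{ik}=-\frac12\log\Big(1-\frac{\lambda_kP_i}{a_{k-1}}\Big),
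\end{equation}
which is the rate assignment of~\cite{cy07}.

We first find the best split for a given $L$ (cf.~\cite[Thms.~1 and~2, Cor.~1, Lemma~6]{cy07}). Let $w_i=P_i/Q\in(0,1)$ and
\[
\phi_i(u)=-\tfrac12\log\big(1-w_i+w_ie^{-u}\big).
\]

\begin{theorem} \label{thm:opt}
Every split satisfies $R_i\le L\phi_i(2C/L)$. Equality holds if and only if $r_{i1}=\cdots=r_{iL}$, and this happens exactly for the split
\begin{equation} \label{eq:opt}
\lambda_k=\frac NQ\,A^{(L-k)/L}\big(A^{1/L}-1\big),\quad k=1,\ldots,L.
\end{equation}
\end{theorem}

\textit{Proof:} The numbers $u_k=\log(a_{k-1}/a_k)$ add up to $2C$. Since $\lambda_kP_i=w_i(a_{k-1}-a_k)$, equation~\eqref{eq:gaurate} reads $r_{ik}=\phi_i(u_k)$. The derivative
\begin{equation} \label{eq:der}
\phi_i'(u)=\frac{w_i}{2\big(w_i+(1-w_i)e^u\big)}
\end{equation}
is positive and strictly decreasing, so $\phi_i$ is injective and strictly concave. Jensen's inequality gives the bound, with equality if and only if the $u_k$, or equivalently the $r_{ik}$, are all equal. This means $a_k=NA^{(L-k)/L}$, which is~\eqref{eq:opt}. \qed

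We turn to the main theorem, whose proof does not use Theorem~\ref{thm:opt}. Define
\[
\bar r_{ik}=I\big(U_{ik};Z\mid V_{\le k}\setminus\{U_{ik}\}\big).
\]
The next lemma assumes nothing about the channel. Its hypothesis says that $h_i(t_k)$ separates class $k$ from class $k+1$ in~\eqref{eq:idea}.

\begin{lemma} \label{le:main}
Let the $U_{ik}$ be independent, with $C=I(V_{\le L};Z)$ finite. Suppose that $h_1,\ldots,h_M$ are nondecreasing real functions on $[0,1]$ such that, for all $i$ and $k$,
\begin{equation} \label{eq:hyp}
r_{ik}\ge\lambda_kh_i(t_{k-1}),\qquad\bar r_{ik}\le\lambda_kh_i(t_k).
\end{equation}
Then
\[
0\le C-\sum_iR_i\le\lmax\sum_i\big(h_i(1)-h_i(0)\big).
\]
\end{lemma}

\textit{Proof:} By the chain rule, $C=\sum_{i,k}c_{ik}$, where
\[
c_{ik}=I(U_{ik};Z\mid V_{<k},U_{1k},\ldots,U_{i-1,k}).
\]
Monotonicity gives $r_{ik}\le c_{ik}\le\bar r_{ik}$, so by~\eqref{eq:hyp},
\[
0\le c_{ik}-r_{ik}\le\lmax\big(h_i(t_k)-h_i(t_{k-1})\big).
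\]
Sum over $k$ and $i$. \qed

\begin{theorem} \label{thm:gau}
On the Gaussian MAC, every split satisfies
\[
0\le C-\sum_iR_i\le\frac{Q}{2N}\,\lmax.
\]
On a symmetric channel, with virtual powers $p_k=\lambda_kP$,
\[
0\le R^*-R_i\le\frac{\max_kp_k}{2N}.
\]
In particular, $R_i\to R^*$ whenever $\max_kp_k\to0$.
\end{theorem}

\textit{Proof:} From $-\log(1-x)\ge x$ and $\log(1+x)\le x$,
\[
r_{ik}\ge\frac{\lambda_kP_i}{2a_{k-1}},\qquad
\bar r_{ik}=\frac12\log\Big(1+\frac{\lambda_kP_i}{a_k}\Big)\le\frac{\lambda_kP_i}{2a_k}.
\]
Thus Lemma~\ref{le:main} applies with $h_i(t)=P_i/[2(N+(1-t)Q)]$, which lies between $0$ and $P_i/(2N)$. On a symmetric channel the $R_i$ are equal, and we divide by $M$. \qed

For the optimal split, the leading term of the loss can be read off directly (cf.~\cite[Thm.~4]{cy07}).

\begin{theorem} \label{thm:speed}
Under the split~\eqref{eq:opt}, as $L\to\infty$,
\[
R_i=w_iC-\frac{w_i(1-w_i)C^2}{L}+O(L^{-2}).
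\]
On a symmetric channel, therefore, $R^*-R_i=\Theta(1/L)$.
\end{theorem}

\textit{Proof:} By~\eqref{eq:der} and $\phi_i(0)=0$,
\[
\phi_i(u)=\tfrac12w_iu-\tfrac14w_i(1-w_i)u^2+O(u^3).
\]
Substitute this into $R_i=L\phi_i(2C/L)$. \qed

\section{$M$-user Discrete Memoryless MAC} \label{sec:dmc}

Fix a discrete memoryless MAC and a product distribution for its inputs $X_1,\ldots,X_M$. With $X_B=(X_j)_{j\in B}$, the achievable region consists of the nonnegative rate tuples with
\begin{equation} \label{eq:dmcregion}
\sum_{i\in B}R_i\le I(X_B;Y\mid X_{B^c})
\end{equation}
for all $B$. Its dominant face has sum rate $C=I(X_1,\ldots,X_M;Y)$. Write $-i$ for the set of users other than $i$, and for $B\subseteq-i$ let
\[
f_i(B)=I(X_i;Y\mid X_B),\qquad\Delta_i=f_i(-i)-f_i(\varnothing).
\]
By monotonicity, $f_i$ is nondecreasing in $B$.

The channel is \textit{symmetric} if the right side of~\eqref{eq:dmcregion} depends only on $|B|$. By the chain rule, $f_i(B)$ is the difference of these right sides for the sets $B^c$ and $B^c\setminus\{i\}$. On a symmetric channel it therefore depends only on $|B|$, and not on $i$. We again write $R^*=C/M$.

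Virtual users are now formed with the random switches of~\cite{rim01}. User $i$ has independent copies $U_{i1},\ldots,U_{iL}$ of $X_i$ and transmits $U_{iS_i}$, where $\mathsf P(S_i=k)=\lambda_k$. All virtual inputs and switches are independent. The receiver knows $\mathbf S=(S_1,\ldots,S_M)$, so the rates are given by~\eqref{eq:rates} with $Z=(Y,\mathbf S)$.

\begin{lemma} \label{le:switch}
We have $I(V_{\le L};Z)=C$. If $D$ is a set of virtual inputs other than $U_{ik}$, then
\begin{equation} \label{eq:switch}
I(U_{ik};Z\mid D)=\lambda_k\,\E f_i(B_D),
\end{equation}
where $B_D$ is the random set of users $j\ne i$ whose switch selects a member of $D$.
\end{lemma}

\textit{Proof:} Since $\mathbf S$ is independent of the virtual inputs, we may compute both informations given $\mathbf S$ and then average. Given $\mathbf S$, the selected inputs and $Y$ have the original joint law, and the other virtual inputs are independent of them and of each other. This proves the first claim. It also shows that $U_{ik}$ carries information $f_i(B_D)$ if $S_i=k$, and none otherwise. Finally, $S_i$ is independent of $B_D$. \qed

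Taking $D=V_{<k}$ and summing over $k$ gives
\begin{equation} \label{eq:through}
R_i=\E f_i\big(\{j:S_j<S_i\}\big).
\end{equation}
In particular, all users of a symmetric channel have the same throughput.

\subsection{Two-user Case $(M=2)$}

With two users, the loss is proportional to the probability that the switches agree (cf.~\cite[Thms.~5 and~6]{cy07}).

\begin{theorem} \label{thm:two}
On a symmetric two-user channel,
\[
R^*-R_i=\frac{\Delta_1}{2}\sum_k\lambda_k^2.
\]
If $\Delta_1>0$, as is assumed in~\cite{cy07}, then the uniform switch is the unique optimal one, and its loss is $\Delta_1/(2L)$.
\end{theorem}

\textit{Proof:} The chain rule and symmetry give $R^*=f_1(\varnothing)+\Delta_1/2$. By~\eqref{eq:through}, $R_1=f_1(\varnothing)+\Delta_1\mathsf P(S_2<S_1)$, and this probability is $(1-\sum_k\lambda_k^2)/2$. The last assertion follows from $\sum_k\lambda_k^2=1/L+\sum_k(\lambda_k-1/L)^2$. \qed

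\subsection{$M$-user Case $(M\ge2)$}

For any number of users, the hypothesis of Lemma~\ref{le:main} holds with equality. This yields the second half of the main theorem, together with the rate of convergence in~\cite[Lemma~5]{cy07}.

\begin{theorem} \label{thm:dmc}
On the discrete memoryless MAC, every split satisfies
\[
0\le C-\sum_iR_i\le\lmax\sum_i\Delta_i.
\]
On a symmetric channel,
\[
0\le R^*-R_i\le\lmax\Delta_1.
\]
In particular, $R_i\to R^*$ whenever $\lmax\to0$, and the uniform switch loses at most $\Delta_1/L$.
\end{theorem}

\textit{Proof:} Generate the switches from independent uniform variables $T_j\in(0,1]$ by setting $S_j=k$ when $t_{k-1}<T_j\le t_k$. The function
\begin{equation} \label{eq:h}
h_i(t)=\E f_i\big(\{j\ne i:T_j\le t\}\big)
\end{equation}
is nondecreasing, and $h_i(1)-h_i(0)=\Delta_i$. By~\eqref{eq:switch},
\[
r_{ik}=\lambda_kh_i(t_{k-1}),\qquad\bar r_{ik}=\lambda_kh_i(t_k).
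\]
Apply Lemma~\ref{le:main}, and in the symmetric case divide by $M$. \qed

\section{Variations of the Scheme} \label{sec:var}

Theorems~\ref{thm:gau} and~\ref{thm:dmc} bound the loss in sum rate by $K\lmax$ without any symmetry, where $K=Q/(2N)$ for the Gaussian MAC and $K=\sum_i\Delta_i$ for the discrete memoryless MAC. We now identify the limit of each user's throughput, and then let each user choose its own split.

\subsection{Asymmetric Rate Regions}

For the Gaussian MAC, let $R_i^*=w_iC$. For the discrete memoryless MAC, let $\Pi_i$ be the set of predecessors of $i$ in a uniformly random ordering of the users, and let
\[
R_i^*=\E f_i(\Pi_i)=\frac1M\sum_{B\subseteq-i}\binom{M-1}{|B|}^{-1}f_i(B).
\]
These are the limit points in~\cite[Lemmas~6 and~7]{cy07}.\footnote{The discrete point is the Shapley value~\cite{sha53} of the game $B\mapsto I(X_B;Y)$, and~\eqref{eq:h} is a partial derivative of Owen's multilinear extension~\cite{owe72}, evaluated on the diagonal. The random ordering and the function~\eqref{eq:h} are borrowed from that theory. See~\cite{mad08} for its connections with the MAC.}

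\begin{theorem} \label{thm:asym}
For either channel, $(R_1^*,\ldots,R_M^*)$ lies on the dominant face, and every split satisfies
\[
0\le R_i^*-R_i\le K\lmax,\quad i=1,\ldots,M.
\]
\end{theorem}

\textit{Proof:} It suffices to show that the point lies on the dominant face and that $R_i\le R_i^*$. The differences $R_i^*-R_i$ are then nonnegative and add up to $C-\sum_iR_i\le K\lmax$.

For the Gaussian MAC, the $R_i^*$ add up to $C$, and they satisfy~\eqref{eq:gauregion} by concavity of the logarithm. By~\eqref{eq:der}, $\phi_i(u)\le w_iu/2$ for $u\ge0$. Hence $R_i\le w_iC$ by Theorem~\ref{thm:opt}.

For the discrete memoryless MAC, monotonicity and the chain rule give, for every ordering,
\[
\sum_{i\in B}f_i(\Pi_i)\le\sum_{i\in B}f_i(\Pi_i\cup B^c)=I(X_B;Y\mid X_{B^c}),
\]
with equality when $B^c=\varnothing$. Averaging places the point on the dominant face. Now sort the users by their switches, breaking ties uniformly at random. The switches are i.i.d., so this ordering is uniform. Since $\{j:S_j<S_i\}\subseteq\Pi_i$, equation~\eqref{eq:through} gives $R_i\le R_i^*$. \qed

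\subsection{Unequal Numbers of Virtual Users}

Let each user $i$ choose its own split into $L_i$ positive shares $\lambda_{i1},\ldots,\lambda_{iL_i}$, and set its rates as though every user had chosen that split. The receiver follows the rule of~\cite{cy07}. It records the total share $\tau_j$ of user $j$ decoded so far, and always decodes the next virtual user of a user whose $\tau_j$ is smallest. Protocols~1 and~2 of~\cite{cy07} are the symmetric cases with the split~\eqref{eq:opt} and the uniform split, respectively.

\begin{theorem} \label{thm:unequal}
For either channel, this decoding order supports all the assigned rates. Whatever the other users choose,
\[
0\le R_i^*-R_i\le K\max_k\lambda_{ik}.
\]
\end{theorem}

\textit{Proof:} Suppose that $U_{ik}$ is about to be decoded, and let $t=\tau_i$. Its rate was computed for the case in which every $\tau_j$ equals $t$, whereas in fact $\tau_j\ge t$.

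On the Gaussian MAC, the remaining variance $N+\sum_j(1-\tau_j)P_j$ is thus at most the assumed value $N+(1-t)Q$. This can only increase~\eqref{eq:gaurate}.

On the discrete memoryless MAC, generate $S_j$ from $T_j$ using the split of user $j$. The proof of Lemma~\ref{le:switch} does not require the switches to have the same law, so the supported rate is
\[
\lambda_{ik}\,\E f_i\big(\{j\ne i:T_j\le\tau_j\}\big)\ge\lambda_{ik}h_i(t).
\]
The right side is the assigned rate.

User $i$ therefore obtains the throughput it would have if all users shared its split, and Theorem~\ref{thm:asym} applies. \qed

\section{Concluding Remarks} \label{sec:conclusion}

We have proved the asymptotic optimality of Distributed Rate Splitting for Gaussian and discrete memoryless channels by one argument. The scheme loses rate only because a virtual user takes no credit for the members of its own class that are decoded before it. Per unit share, this loss is at most the increase of a bounded monotone function across the class, so the total loss is at most a constant times the largest share. The channel model enters only in checking~\eqref{eq:hyp}. For superposition the check is the inequality $\log(1+x)\le x$, and for switching it consists of conditioning on the switches.

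\end{document}
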